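\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\usepackage{cite}
\usepackage[nottoc]{tocbibind}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fconvf}{{\mathrm{Conv}(\R^n;\R)}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\oz}{\operatorname{z}}
\newcommand{\om}{\operatorname{m}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\SOn}{\operatorname{SO}(n)}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\Hess}{{\operatorname{D}}^2}
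\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Short Proof of the Klain--Schneider Theorem\\ for Vector-Valued Valuations on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the classification, due to Mouamine and Mussnig, of continuous, dually translation covariant, vertically translation invariant, dually simple valuations on convex functions. The real-valued classification, on which the original argument depends, is proved along the way. The main observation is that the change in an invariant valuation caused by adding the positive part of an affine function depends only on the restriction of the argument to a hyperplane. This allows an induction on the dimension that needs no homogeneous decomposition, no distributions, and no result about valuations on convex bodies.
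\end{abstract}

{\hypersetup{linkcolor=black}\small\tableofcontents}

\section{Introduction}
\paragraph{The Klain--Schneider Theorem}
Klain \cite{klain} and Schneider \cite{schneider} determined all continuous, translation invariant valuations on convex bodies in $\Rn$ that vanish on lower-dimensional bodies. Each of them is a multiple of the volume plus the integral of an odd, continuous function against the surface area measure. This article is concerned with two functional counterparts of their result.

\paragraph{Real-Valued Valuations on Convex Functions}
For $n\geq 1$, we write $\fconvf$ for the set of convex functions $v\colon\Rn\to\R$, with the topology of locally uniform convergence. A map $\oZ$ from this space to $\R$ or $\Rn$ is a \textit{valuation} if
\[
\oZ(v\vee w)+\oZ(v\wedge w)=\oZ(v)+\oZ(w)
\]
whenever $v$, $w$, and their minimum $v\wedge w$ are convex, where $v\vee w$ is their maximum. It is \textit{vertically translation invariant} if adding constants to $v$ does not change $\oZ(v)$, and \textit{dually epi-translation invariant} if the same holds for all affine functions. It is \textit{dually simple} if $\oZ(v+\langle y,\cdot\rangle)=0$ whenever $y\in\Rn$ and $v$ is \textit{constant in some direction}, that is, $v$ is a function of at most $n-1$ suitably chosen linear coordinates. Colesanti, Ludwig, and Mussnig \cite{clm_klain} proved the following.

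\begin{theorem}
\label{thm:real}
The continuous, dually epi-translation invariant, dually simple valuations $\oZ\colon\fconvf\to\R$ are precisely the maps
\[
\oZ(v)=\int_{\Rn}\zeta(x)\d\MA(v;x)
\]
with $\zeta\in C_c(\Rn)$. The function $\zeta$ is determined by $\oZ$.
\end{theorem}
\noindent
Here, $C_c$ indicates continuous functions with compact support, and $\MA(v;\cdot)$ is the \textit{Monge--Amp\`ere measure} of $v$.

We know of two earlier proofs. The one in \cite{clm_klain} draws on Klain's theorem for convex bodies, on the homogeneous decomposition theorem of \cite{clm_hom}, and on generalized zonoids in $\R^{n+1}$. The other is due to Knoerr \cite{knoerr_unitary}; see also \cite[Theorem 3.4]{knoerr_ma}. It starts from the homogeneous decomposition, attaches a Goodey--Weil distribution to each component \cite{knoerr_support}, and uses its Fourier--Laplace transform to show that only the component of degree $n$ survives. That component is classified in \cite{clm_hom} by means of an inclusion--exclusion principle and Hadwiger's characterization of the volume.

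\paragraph{Vector-Valued Valuations on Convex Functions}
A map $\oz\colon\fconvf\to\Rn$ is \textit{dually translation covariant} if, for some real-valued map $\oz^0$,
\[
\oz(v+\langle y,\cdot\rangle)=\oz(v)+\oz^0(v)\,y
\]
for all $v\in\fconvf$ and $y\in\Rn$. Our aim is a short proof of the following theorem of Mouamine and Mussnig \cite[Theorem 1.4]{mm}.

\begin{theorem}
\label{thm:main}
The continuous, dually translation covariant, vertically translation invariant, dually simple valuations $\oz\colon\fconvf\to\Rn$ are precisely the maps
\begin{equation}
\label{eq:main}
\oz(v)=\int_{\Rn}\psi(x)\d\MA(v;x)+\int_{\Rn\times\Rn}\zeta(x)\,y\d\Theta_0(v;(x,y))
\end{equation}
with $\psi\in C_c(\Rn;\Rn)$ and $\zeta\in C_c(\Rn)$. Both functions are determined by $\oz$.
\end{theorem}
\noindent
Here, $\Theta_0(v;\cdot)$ is the \textit{Hessian measure} of order $0$, which we recall in Section~\ref{se:prelim}. For a related result on polynomial valuations of top degree, see \cite{knoerr_ulivelli}.

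Given a subgroup $G$ of $\On$, we call $\oz$ \textit{$G$ equivariant} if $\oz(v\circ\vartheta^{-1})=\vartheta\oz(v)$ for all $v\in\fconvf$ and $\vartheta\in G$. We also recover \cite[Corollary 1.5]{mm}.

\begin{corollary}
\label{cor:equivariant}
Let $G=\SOn$ if $n\geq 3$ and $G=\On$ if $n\leq 2$. The $G$ equivariant valuations among those of Theorem~\ref{thm:main} are precisely the maps
\[
\oz(v)=\int_{\Rn}\xi(|x|)\,x\d\MA(v;x)+\int_{\Rn\times\Rn}\alpha(|x|)\,y\d\Theta_0(v;(x,y)),
\]
where $\alpha\in C_c([0,\infty))$, and where $\xi\colon(0,\infty)\to\R$ is continuous, has bounded support, and satisfies $\lim_{t\to0^+}t\,\xi(t)=0$.
\end{corollary}
\noindent
Here, $\xi(|x|)x$ is understood to vanish at the origin $o$.

\paragraph{Hinge Functions}
In \cite{mm}, Theorem~\ref{thm:main} is derived from two applications of Theorem~\ref{thm:real}, which is quoted and carries the difficulty. We keep this reduction, and our contribution is a direct proof of Theorem~\ref{thm:real}. A \textit{hinge} is a function $\ell_+=\ell\vee0$ with $\ell$ affine. Two applications of the valuation property show that $\oZ(v+\ell_+)-\oZ(v)$ depends only on the restriction of $v$ to the hyperplane $\{\ell=0\}$. We use this fact twice. By induction on the dimension, it shows that $\oZ$ is determined by its values on sums of $n$ hinges. By Gaussian elimination, it shows that for dually simple $\oZ$ these values are given by a determinant.

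The only result that we quote from valuation theory is that the integrals in the statements are continuous valuations (Theorem~\ref{thm:theta}). The only other substantial tool is Fourier inversion for smooth functions with compact support.

Several ideas have precedents. Showing that a valuation ignores the addition of segments and then appealing to the density of generalized zonoids is Klain's strategy \cite{klain}. Hinges play the role of segments here, and Lemma~\ref{le:density} is a form of the density of generalized functional zonoids from \cite{clm_klain}. Our proof of it uses the Fourier representation by ridge functions known from Barron \cite{barron} and Breiman \cite{breiman}. Lemma~\ref{le:hinge} parallels the fact that underlies Alesker's pushforward of valuations on convex bodies along a projection \cite{alesker}. Proposition~\ref{prop:unique} is close to Knoerr's theorem that a $k$-homogeneous valuation is determined by its restrictions to $k$-dimensional subspaces \cite{knoerr_unitary,knoerr_ma}. The argument for the compact support of $\zeta$ is adapted from \cite{clm_hom}.

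\paragraph{Plan of This Article}
Section~\ref{se:prelim} contains the background and the density lemma. In Section~\ref{se:hinge} we show that a valuation is determined by sums of $n$ hinges. The three results stated above are proved in Section~\ref{se:simple}.

\section{Preliminaries}
\label{se:prelim}
On $\fconvf$, locally uniform convergence, pointwise convergence, and epi-convergence are the same \cite[Theorem 7.17]{rockafellar_wets}. Lipschitz functions are dense, since every $v\in\fconvf$ is a limit of maxima of finitely many affine functions. Fix an even, smooth probability density $\rho$ on $\R$ with compact support, and put $\rho_k(x)=\prod_{i=1}^n k\rho(kx_i)$ for $k\in\N$ and $x\in\Rn$. The convolutions $v*\rho_k$ are smooth and convex, and they converge to $v$.

Every $v\in\fconvf$ has a Hessian measure $\Theta_0(v;\cdot)$ on $\Rn\times\Rn$, whose first marginal is $\MA(v;\cdot)$; see \cite{clm_hessian}. It is characterized by the following statement \cite[Theorem 17]{clm_hom}.

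\begin{theorem}
\label{thm:theta}
Let $\eta\in C(\Rn\times\Rn)$ vanish outside $A\times\Rn$ for some compact set $A$. Then $v\mapsto\int\eta\d\Theta_0(v;\cdot)$ is a real-valued, continuous valuation on $\fconvf$, and its value at a function $v$ of class $C^2$ is
\[
\int_{\Rn}\eta(x,\nabla v(x))\det(\Hess v(x))\d x.
\]
\end{theorem}

In the definition of a hinge $\ell_+$ we allow $\ell$ to be constant, so the zero function is a hinge. Let $\cC$ be the closure in $\fconvf$ of the set of finite sums of hinges and affine functions. This is a closed convex cone. It contains every \textit{convex ridge function} $x\mapsto f(\langle x,y\rangle)$, where $y\in\Rn$ and $f\colon\R\to\R$ is convex. Indeed, $f$ is a limit of convex functions with finitely many affine pieces, and each of these is an affine function plus finitely many hinges.

\begin{lemma}
\label{le:density}
The functions $v\in\fconvf$ such that $v+w\in\cC$ for some $w\in\cC$ are dense in $\fconvf$.
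\end{lemma}
\begin{proof}
Let $u\in\fconvf$ be Lipschitz. The convex functions
\[
v_k=\big(u\vee(|\cdot|^2-k)\big)*\rho_k
\]
converge to $u$, so it suffices to show that each $v_k$ has the stated property. The maximum above equals $|\cdot|^2-k$ outside a compact set, and convolution with $\rho_k$ changes $|\cdot|^2$ by a constant. Hence $v_k=|\cdot|^2+c+\varphi$ with $c\in\R$ and $\varphi\in C_c^\infty(\Rn)$. By Fourier inversion, $\varphi(x)=\int_{\Rn}\Re\big(g(y)e^{i\langle x,y\rangle}\big)\d y$ for a Schwartz function $g$. Put
\[
w(x)=\int_{\Rn}\tfrac12|g(y)|\langle x,y\rangle^2\d y,
\]
so that
\[
\varphi(x)+w(x)=\int_{\Rn}\Big(\Re\big(g(y)e^{i\langle x,y\rangle}\big)+\tfrac12|g(y)|\langle x,y\rangle^2\Big)\d y.
\]
For each $y$, both integrands are convex ridge functions of $x$, because $t\mapsto\Re(g(y)e^{it})$ has second derivative at least $-|g(y)|$. They are continuous in $(x,y)$ and bounded in absolute value by $|g(y)|(1+|x|^2|y|^2)$, so both integrals are locally uniform limits of finite Riemann sums. Thus $w$ and $\varphi+w$ belong to $\cC$. So does $|x|^2+c=x_1^2+\cdots+x_n^2+c$, and therefore $v_k+w\in\cC$.
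\end{proof}

\section{Valuations and Hinge Functions}
\label{se:hinge}
In this section, $\oZ\colon\fconvf\to\R$ is a continuous, dually epi-translation invariant valuation, which need not be dually simple. For an affine function $\ell$, we set
\[
\oZ_\ell(v)=\oZ(v+\ell_+)-\oZ(v).
\]
Adding a fixed function commutes with $\vee$ and $\wedge$, so $\oZ_\ell$ is again a continuous, dually epi-translation invariant valuation. Since $(-\ell)_+=\ell_+-\ell$, we have $\oZ_{-\ell}=\oZ_\ell$.

\begin{lemma}
\label{le:hinge}
Let $\ell$ be a non-constant affine function, and let $\pi$ be the orthogonal projection onto the hyperplane $H=\{\ell=0\}$. Then $\oZ_\ell(v)=\oZ_\ell(v\circ\pi)$ for every $v\in\fconvf$. In particular, $\oZ_\ell(v)$ depends only on the restriction of $v$ to $H$.
\end{lemma}
\begin{proof}
Let $u,w\in\fconvf$ satisfy $u\geq w$, with equality on $\{\ell\geq0\}$. Then
\[
u\vee(w+\ell_+)=u+\ell_+\qquad\text{and}\qquad u\wedge(w+\ell_+)=w,
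\]
and the valuation property gives $\oZ_\ell(u)=\oZ_\ell(w)$. As $\oZ_{-\ell}=\oZ_\ell$, the same conclusion holds if $u\geq w$ with equality on $\{\ell\leq0\}$.

By continuity, we may assume that $v$ is Lipschitz. Then $|v-v\circ\pi|\leq t|\ell|$ for some $t>0$. The convex function $u=v\vee(v\circ\pi+t\ell)$ therefore agrees with $v$ on $\{\ell\leq0\}$ and with $v\circ\pi+t\ell$ on $\{\ell\geq0\}$. Applying the first paragraph on each side of $H$, we obtain
\[
\oZ_\ell(v)=\oZ_\ell(u)=\oZ_\ell(v\circ\pi+t\ell)=\oZ_\ell(v\circ\pi).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:unique}
If $\oZ$ vanishes on every sum of $n$ hinges, then $\oZ\equiv0$.
\end{proposition}
\begin{proof}
We use induction, starting with $n=0$. In that case all functions are constant, and $\oZ(c)=\oZ(0)=0$, since $0$ is the empty sum.

Let $n\geq1$, and let $\ell$, $H$, and $\pi$ be as in Lemma~\ref{le:hinge}. Identifying $H$ affinely with $\R^{n-1}$, we obtain a continuous, dually epi-translation invariant valuation
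\[
\oY(f)=\oZ_\ell(f\circ\pi)=\oZ(f\circ\pi+\ell_+)-\oZ(f\circ\pi)
\]
on $\mathrm{Conv}(\R^{n-1};\R)$. If $f$ is a sum of $n-1$ hinges, then $f\circ\pi+\ell_+$ and $f\circ\pi+0$ are sums of $n$ hinges, and so $\oY(f)=0$. By induction $\oY\equiv0$, and Lemma~\ref{le:hinge} yields $\oZ_\ell\equiv0$.

Thus, adding a hinge or an affine function never changes the value of $\oZ$. By continuity,
\[
\oZ(v+w)=\oZ(v)\qquad\text{for all }v\in\fconvf\text{ and }w\in\cC.
\]
In particular, $\oZ$ equals $\oZ(0)=0$ on $\cC$. If both $w$ and $v+w$ lie in $\cC$, it follows that $\oZ(v)=\oZ(v+w)=0$. Such functions $v$ are dense by Lemma~\ref{le:density}.
\end{proof}

\section{Classification of Simple Valuations}
\label{se:simple}
We first check that the integrals in our theorems have the required properties. For $\zeta\in C_c(\Rn)$ and $v\in\fconvf$, let
\[
\oM_\zeta(v)=\int_{\Rn}\zeta(x)\d\MA(v;x)\qquad\text{and}\qquad\om_\zeta(v)=\int_{\Rn\times\Rn}\zeta(x)\,y\d\Theta_0(v;(x,y)).
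\]
For $p\in\Rn$, we use the test function $h_p(x)=\sum_{i=1}^n(x_i-p_i)_+$.

\begin{proposition}
\label{prop:examples}
For $\zeta\in C_c(\Rn)$, the maps $\oM_\zeta$ and $\om_\zeta$ are continuous, vertically translation invariant, dually simple valuations. For $v\in\fconvf$ and $y,p\in\Rn$, they satisfy
\[
\oM_\zeta(v+\langle y,\cdot\rangle)=\oM_\zeta(v),\qquad
\om_\zeta(v+\langle y,\cdot\rangle)=\om_\zeta(v)+\oM_\zeta(v)\,y,\qquad
\oM_\zeta(h_p)=\zeta(p).
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:theta}, both maps are continuous valuations, and for smooth $v$ they are the integrals of $\zeta\det(\Hess v)$ and $\zeta\det(\Hess v)\nabla v$, respectively. Vertical translation invariance and the first two identities are then clear for smooth $v$, and they extend by continuity. If $v$ is constant in some direction, then so is $v*\rho_k$, and $\det(\Hess(v*\rho_k))\equiv0$. Letting $k\to\infty$, we see that both maps vanish at $v$, and hence also at $v+\langle y,\cdot\rangle$. Finally, $\Hess(h_p*\rho_k)(x)$ is diagonal with entries $k\rho(k(x_i-p_i))$, so
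\[
\oM_\zeta(h_p)=\lim_{k\to\infty}\int_{\Rn}\zeta(x)\rho_k(x-p)\d x=\zeta(p).\qedhere
\]
\end{proof}

Next, we evaluate an arbitrary dually simple valuation on sums of $n$ hinges.

\begin{lemma}
\label{le:det}
Let $\oZ\colon\fconvf\to\R$ be a continuous, dually epi-translation invariant, dually simple valuation. For $p\in\Rn$ and every basis $a_1,\ldots,a_n$ of $\Rn$,
\[
\oZ\Big(\sum\nolimits_{i=1}^n\langle a_i,\cdot-p\rangle_+\Big)=|\det(a_1,\ldots,a_n)|\,\oZ(h_p).
\]
\end{lemma}
\begin{proof}
Fix $p$ and denote the left side by $F(a_1,\ldots,a_n)$. This function is symmetric and continuous. Put $\ell=\langle a_1,\cdot-p\rangle$ and $w=\sum_{i=2}^n\langle a_i,\cdot-p\rangle_+$. Since $w$ is constant in some direction, $\oZ(w)=0$, and so
\[
f(t):=F(ta_1,a_2,\ldots,a_n)=\oZ_{t\ell}(w)\qquad\text{for }t\neq0.
\]
Adding a multiple of $a_1$ to another $a_i$ does not change $w$ on $\{\ell=0\}$. By Lemma~\ref{le:hinge}, it does not change $F$ either. The same lemma gives
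\[
f(s+t)-f(s)=\oZ_{t\ell}(w+s\ell_+)=\oZ_{t\ell}(w)=f(t)
\]
for $s,t>0$. As $f$ is continuous and even, $f(t)=|t|f(1)$. Therefore $F/|\det|$ is invariant under all elementary column operations, and so it equals its value $\oZ(h_p)$ at the standard basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Proposition~\ref{prop:examples} shows that $\oM_\zeta$ has the listed properties and determines $\zeta$. Conversely, let $\oZ$ have these properties, and define the continuous function $\zeta(p)=\oZ(h_p)$.

Suppose that $\zeta(p_k)\neq0$ for non-zero points $p_k$ with $|p_k|\to\infty$. For each $k$, extend $b_{k,1}=p_k/|p_k|$ to an orthonormal basis $b_{k,1},\ldots,b_{k,n}$, and put
\[
v_k(x)=\frac{k^{n-1}}{|\zeta(p_k)|}\langle b_{k,1},x-p_k\rangle_++\frac1k\sum_{i=2}^n\langle b_{k,i},x-p_k\rangle_+.
\]
The first term vanishes for $|x|\leq|p_k|$, and the second lies between $0$ and $(n-1)|x|/k$. Hence $v_k\to0$ and $\oZ(v_k)\to\oZ(0)=0$. But $|\oZ(v_k)|=1$ by Lemma~\ref{le:det}, a contradiction. Thus $\zeta\in C_c(\Rn)$.

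Now $\oZ-\oM_\zeta$ is a continuous, dually epi-translation invariant, dually simple valuation that vanishes on every $h_p$. Let $\ell_1,\ldots,\ell_n$ be affine functions and $v=\sum_{i=1}^n(\ell_i)_+$. If their gradients form a basis, then they have a common zero $p$, and $\oZ-\oM_\zeta$ vanishes at $v$ by Lemma~\ref{le:det}. Otherwise $v$ is constant in some direction, and the same holds by dual simplicity. Proposition~\ref{prop:unique} gives $\oZ=\oM_\zeta$.
\end{proof}

The remaining two deductions follow \cite{mm}. We write $e_1$ for the first standard basis vector.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of \eqref{eq:main} is $(\oM_{\psi_1},\ldots,\oM_{\psi_n})+\om_\zeta$. By Proposition~\ref{prop:examples}, it has the listed properties, and its associated map is $\oM_\zeta$. In particular, it determines $\zeta$, and then also $\psi$.

Conversely, let $\oz$ have the listed properties. The identity
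\[
\oz^0(v)\,e_1=\oz(v+\langle e_1,\cdot\rangle)-\oz(v)
\]
shows that $\oz^0$ is a continuous, vertically translation invariant, dually simple valuation. It is dually epi-translation invariant, since for $y\in\Rn$,
\[
\oz^0(v+\langle y,\cdot\rangle)\,e_1=\oz(v+\langle y+e_1,\cdot\rangle)-\oz(v+\langle y,\cdot\rangle)=\oz^0(v)\,e_1.
\]
By Theorem~\ref{thm:real}, $\oz^0=\oM_\zeta$ for some $\zeta\in C_c(\Rn)$. By Proposition~\ref{prop:examples}, $\oz-\om_\zeta$ is then a continuous, dually epi-translation invariant, dually simple valuation. Applying Theorem~\ref{thm:real} to its coordinates, we obtain $\psi_1,\ldots,\psi_n\in C_c(\Rn)$ with $\oz-\om_\zeta=(\oM_{\psi_1},\ldots,\oM_{\psi_n})$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivariant}]
Let $\oz$ be given by \eqref{eq:main} and let $\vartheta\in G$. For smooth $v$, a change of variables gives
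\[
\vartheta^{-1}\oz(v\circ\vartheta^{-1})=\int_{\Rn}\big(\vartheta^{-1}\psi(\vartheta x)+\zeta(\vartheta x)\nabla v(x)\big)\det(\Hess v(x))\d x.
\]
By continuity, $v\mapsto\vartheta^{-1}\oz(v\circ\vartheta^{-1})$ is the valuation \eqref{eq:main} with densities $\vartheta^{-1}\psi\circ\vartheta$ and $\zeta\circ\vartheta$. As the densities are unique, $\oz$ is $G$ equivariant exactly when
\[
\psi(\vartheta x)=\vartheta\psi(x)\qquad\text{and}\qquad\zeta(\vartheta x)=\zeta(x)
\]
for all $\vartheta\in G$ and $x\in\Rn$. The group $G$ is transitive on spheres about $o$, and for every $x\in\Rn$ the vectors fixed by the stabilizer of $x$ are the multiples of $x$. So these conditions say that $\zeta(x)=\alpha(|x|)$, that $\psi(o)=o$, and that $\psi(x)=\xi(|x|)x$ for $x\neq o$, with real-valued functions $\alpha$ and $\xi$. Such $\zeta$ and $\psi$ are continuous with compact support exactly when $\alpha$ and $\xi$ are as stated, since $\psi(te_1)=t\,\xi(t)e_1$ for $t>0$ and $|\psi(x)|=|x|\,|\xi(|x|)|$ for $x\neq o$.
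\end{proof}

\end{document}
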